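\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{co}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\comod{\operatorname{comod}}
\newcommand\GK{\operatorname{GKdim}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Oc}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
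\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hb}{\overline H}
\newcommand{\Th}{\widehat T}

\begin{document}

\title[Extensions by solvable groups and Hopf domains]
{Extensions of finite quantum groups by solvable groups and Hopf
domains of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a Hopf algebra domain which is a finite module over a
normal commutative Hopf subalgebra $\Oc(\Ga)$ is pointed, provided
that $\Ga$ is solvable and the non-zero weights of its unipotent
radical lie in an open half-space. We then deduce that every
commutative-by-finite Hopf domain of Gelfand-Kirillov dimension at
most two is pointed. This settles the existence problem for
non-pointed Hopf domains of dimension two within a class that contains
all the known PI examples.
\end{abstract}

\maketitle

\section{Introduction}
One obstacle to the classification of affine Hopf algebra domains of
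Gelfand-Kirillov dimension two is that very little is known about their
coradicals. The examples found so far are the following: two group
algebras; two enveloping algebras; the families $A(n,q)$,
$B(n,p_0,\dots,p_s,q)$ and $C(n)$ of Goodearl and Zhang \cite{GZ}; and
the deformations of the second family discovered by Wang, Zhang and
Zhuang \cite{WZZ1}. All of them are pointed, and it is an open problem
whether this must be so. The problem is contained in a question raised
in the introduction of \cite{WZZ1}, and Brown and Zhang
\cite[Question 1.18]{BZ} suggest a place to look for a counterexample.
Pointedness is known when $\Ext^1_H(k,k)\neq 0$, by the classification
in \cite{GZ}; in \cite{WZZ1, WZZ2} it is part of the hypotheses. For
prime Hopf algebras it fails already in dimension one \cite{WLD}.

\smallbreak There is a natural supply of candidates. Let $G$ be a simply
connected simple complex algebraic group, $\Oc_\epsilon(G)$ its
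quantized coordinate algebra at a root of 1 as in \cite{AG1}, and
$\sigma:\Ga\to G$ a closed embedding. Andruskiewitsch and Garc\'\i a
\cite{AG1,AG2} study the pushout $A_\sigma$ in the diagram
\begin{equation}\label{diag:AG}
\xymatrix{1 \ar[r] & \Oc(G) \ar[r] \ar[d]_{^{t}\sigma} &
\Oc_\epsilon(G) \ar[r]\ar[d] & {\bf u}_\epsilon(\mathfrak g)^{*}
\ar[r]\ar@{=}[d] & 1\\
1 \ar[r] & \Oc(\Ga) \ar[r] & A_{\sigma}\ar[r] &
{\bf u}_\epsilon(\mathfrak g)^{*}\ar[r] & 1.}
\end{equation}
They show that $A_\sigma$ depends on the position of $\sigma(\Ga)$ with
respect to a maximal torus, and obtain new Hopf algebras by moving
$\sigma$. If $\dim\Ga=2$, then $A_\sigma$ is a non-pointed Hopf algebra
of dimension two, and one may hope that it is a domain for $\sigma$ in
general position. The same hope applies to any exact sequence
\begin{equation}\label{diag:ext}
\xymatrix{1 \ar[r] & \Oc(\Ga) \ar[r] & H\ar[r]^{\pi} & \Hb\ar[r] & 1}
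\end{equation}
with $\Hb$ finite-dimensional and not pointed. The middle terms of such
sequences, with $\Hb$ any finite-dimensional Hopf algebra, are the
\emph{commutative-by-finite} Hopf algebras of \cite{BC}. They include
all the known PI Hopf domains of dimension two.

\smallbreak In this paper we show that no counterexample arises in this
way: \emph{every commutative-by-finite Hopf domain of Gelfand-Kirillov
dimension at most two is pointed}, see Theorem \ref{teo:dim2}. No
assumption is made on $\Hb$ or on $\Ext^1_H(k,k)$. This is a case of a
result of Lie-Kolchin type, Theorem \ref{teo:LK}, which holds in any
dimension and covers nilpotent groups and Borel subgroups. We do not
solve the problem for Hopf domains that are not commutative-by-finite;
there it remains open.

\smallbreak From \cite{AG2} we take the pushouts of a central
extension to subgroups of $\Ga$. That paper also uses
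a maximal torus (of $G$, whereas ours is of $\Ga$) and convolution with algebra maps.
Here the algebra maps take values in matrices. In Section
\ref{sec:comod} they show that maximal ideals of finite-dimensional
comodule algebras over a Hopf domain are subcomodules. In Section
\ref{sec:central} we treat central extensions. For unipotent $\Ga$, we
translate by points that go to infinity and apply Tsen's theorem. For
solvable $\Ga$, the pushout to a maximal torus yields a weight function
on comodules. A simple comodule whose weights are not all equal produces
a matrix algebra by which $H$ can be twisted, and a maximal twist turns
out to be pointed. Section \ref{sec:final} removes the centrality
assumption. Tsen's theorem was used in this subject before, in a
different way, see \cite{GZ, BZ}.

\subsection{Conventions}
We work over an algebraically closed field $k$ of characteristic zero.
We follow \cite{Mo} for Hopf algebras and \cite{EGNO} for tensor
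categories. All antipodes are bijective, see Theorem \ref{teo:BC}. A
\emph{Hopf domain} is a Hopf algebra $H$ without zero divisors; its group
$G(H)$ of group-like elements is then torsion-free.

\smallbreak Comodules are left comodules, with coaction $\rho$, and
$\comod H$ is the category of the finite-dimensional ones. We write
$\Hom^H$ for colinear maps, and $k_g$ for the one-dimensional comodule
attached to $g\in G(H)$. The dual $M^*$ is the one for which
$M^*\ot M\to k$ is colinear; the other dual is ${}^*M$. Thus
$\Hom^H(L\ot M,N)=\Hom^H(L,N\ot M^*)$, and $\End_k(M)=M\ot M^*$ is a
comodule algebra. A \emph{matrix comodule algebra} is a comodule algebra
which is isomorphic, as an algebra, to some $M_n(k)$.

\section{Comodule algebras over Hopf domains}\label{sec:comod}

\subsection{Preliminaries}
We first collect the facts on extensions that are used below.

\begin{definition}\cite{BC}
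An affine Hopf algebra $H$ is \emph{commutative-by-finite} if it is a
finite module over a commutative normal Hopf subalgebra $\Oc$.
\end{definition}

\begin{theorem}\label{teo:BC}\cite{BC}
Let $H$ and $\Oc$ be as above.
\begin{enumerate}
\item[$(a)$] $\Oc=\Oc(\Ga)$ for an affine algebraic group $\Ga$. The
algebra $H$ is noetherian and PI, its antipode is bijective, and
$\GK H=\dim\Ga$.
\item[$(b)$] $\Hb=H/H\Oc^+$ is a finite-dimensional Hopf algebra, the
coinvariants of $\pi:H\to\Hb$ are $\Oc$, and $H$ is projective and
faithfully flat over $\Oc$. \qed
\end{enumerate}
\end{theorem}

We then call $H$ a \emph{finite extension} of $\Oc(\Ga)$, and a
\emph{central} one if $\Oc(\Ga)$ is central. If $H$ is a domain, then
$\Ga$ is connected.

\begin{obs}\label{obs:coinv}
Let $M\in\comod H$. By Theorem \ref{teo:BC} $(b)$, the
$\Hb$-coinvariants of $M$ form a subcomodule with coefficients in
$\Oc(\Ga)$, that is, a $\Ga$-module. In particular
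$\Hom^{\Hb}(M,N)\subseteq N\ot M^*$ is a $\Ga$-module with invariants
$\Hom^H(M,N)$, and $\Ga$ acts on $\End^{\Hb}(M)$ by algebra
automorphisms.
\end{obs}

\begin{obs}\label{obs:sub}
If $H$ is a central finite extension of $\Oc(\Ga)$, then a Hopf
subalgebra $H'$ is a central finite extension of
$H'\cap\Oc(\Ga)=\Oc(\Ga')$, where $\Ga'$ is a quotient of $\Ga$. Indeed,
$H'$ maps onto the finite-dimensional Hopf algebra $\pi(H')$, so it is a
finite module over the coinvariants of this map by
\cite[Thm. 1.7]{KT}.
\end{obs}

\subsection{Maximal ideals}
In this subsection $H$ is a noetherian Hopf domain, with division ring of
fractions $D$. The next lemma is in the spirit of Skryabin's results on
semilocal comodule algebras \cite{Sk}; the absence of zero divisors gives
a stronger conclusion.

\begin{lema}\label{lema:max}
Every maximal ideal of a finite-dimensional $H$-comodule algebra $E$ is a
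subcomodule.
\end{lema}

\begin{proof}
Let $N$ be a simple $E$-module, given by $p:E\to\End_k(N)$. The algebra
map $\theta=(\id\ot p)\rho:E\to H\ot\End_k(N)$ is colinear, so
$\Ker\theta$ is a subcomodule. Applying $\eps\ot\id$ we get
$\Ker\theta\subseteq\Ann N$.

By means of $\theta$, the space $D\ot N$ is an $E$-$D$-bimodule of
dimension $\dim N$ over $D$, with annihilator $\Ker\theta$ in $E$. The
simple $E$-$D$-bimodules are the $N'\ot D$, with $N'$ a simple
$E$-module. Let $N_1\ot D,\dots,N_r\ot D$ be the composition factors of
$D\ot N$, from the bottom to the top. Then
$$\Ann N_1\cdots\Ann N_r\subseteq\Ker\theta\subseteq\Ann N.$$
As $\Ann N$ is prime, $N\simeq N_i$ for some $i$. Since
$\sum_j\dim N_j=\dim N$, we have $r=1$ and $\Ker\theta=\Ann N$.
\end{proof}

\begin{lema}\label{lema:socle}
Let $E$ be a finite-dimensional $H$-comodule algebra whose socle, as a
comodule, is $k1$. If all composition factors of $E$ are
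one-dimensional, then $E=k$.
\end{lema}

\begin{proof}
Otherwise there is $y\in E\setminus k$ such that $k+ky$ is a subcomodule.
Then $k[y]$ is a comodule algebra. Its maximal ideals are subcomodules
that do not contain the socle, so they are zero. Hence $k[y]$ is a field
and $y\in k$, a contradiction.
\end{proof}

\begin{cor}\label{cor:VV}
Let $V$ be a simple $H$-comodule. If all composition factors of
$V\ot V^*$ are one-dimensional, then $\dim V=1$.
\end{cor}

\begin{proof}
We have $\Hom^H(k_g,V\ot V^*)=\Hom^H(k_g\ot V,V)$, and this is non-zero
exactly when $k_g\ot V\simeq V$. Such $g$ form a subgroup of $G(H)$. It is
finite because $V\ot V^*$ is finite-dimensional, so it is trivial. Thus
the socle of $V\ot V^*$ is $k1$, and Lemma \ref{lema:socle} applies.
\end{proof}

\subsection{Twisting}
Let $H$ be a Hopf algebra and $A\simeq M_n(k)$ a matrix comodule algebra.
Let $\B_A$ be the monoidal category of $A$-bimodules in $\comod H$. For an
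$A$-bimodule $Y$ put $F(Y)=\{y\in Y\mid ay=ya\ \text{for all }a\in A\}$,
so that $Y=A\ot F(Y)$. Finally, let $H^A$ be the centralizer of
$\rho(A)$ in the algebra $H\ot A$. The following is an instance of the
categorical Morita duality of \cite{EO}; we need the explicit form of the
resulting Hopf algebra.

\begin{prop}\label{prop:twist}
\begin{enumerate}
\item[$(a)$] $H^A$ is a Hopf algebra, and $F$ induces a monoidal
equivalence $\B_A\to\comod H^A$.
\item[$(b)$] A central Hopf subalgebra $\Oc$ of $H$ is also a central Hopf
subalgebra of $H^A$, and an $\Oc$-comodule $X$ corresponds to
$X\ot A\in\B_A$. If $I$ is a Hopf ideal of $\Oc$, then
$H^A/IH^A=(H/IH)^A$, compatibly with the equivalences in $(a)$.
\item[$(c)$] If $H$ is a domain and a central finite extension of
$\Oc(\Ga)$, then so is $H^A$.
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ The functor $F$ to vector spaces is exact, faithful and monoidal.
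Any $Y\in\B_A$ is projective over $A$ on both sides. Hence the comodule
$Y^\vee$ of right $A$-linear maps $Y\to A$ is a dual of $Y$ in $\B_A$: the
evaluation is colinear, and so is the coevaluation, which comes from the
inverse of the colinear bijection $Y\ot_AY^\vee\to\End_A(Y)$. The dual on
the other side is similar. By reconstruction \cite[Thm. 5.4.1]{EGNO},
$F$ identifies $\B_A$ with the category of comodules over a Hopf algebra.
As an algebra, this is $FR(k)$, where $R$ is the right adjoint of $F$ on
objects of arbitrary dimension.

Now $F$ is the forgetful functor to $A$-bimodules, followed by an
equivalence that sends $A$ to $k$. The right adjoint of the forgetful
functor is $Z\mapsto H\ot Z$, with $A$ acting through $\rho$. Thus
$R(k)=H\ot A$ and $FR(k)=H^A$. The coaction on $F(Y)$ is the restriction
of $\rho:Y\to H\ot Y=H\ot A\ot F(Y)$.

\smallbreak $(b)$ Since $\Oc$ is central, $X\ot A$ belongs to $\B_A$, with
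$A$ acting on the second factor. We have $F(X\ot A)=X$, with the original
coaction of $\Oc=\Oc\ot1\subseteq H^A$. This proves the first claim. The
second follows by reducing modulo $I$ the $\Oc$-linear decomposition
$H\ot A=\rho(A)\ot H^A$.

\smallbreak $(c)$ The $\Oc(\Ga)$-module $H^A\subseteq H\ot A$ is finitely
generated and torsion-free. Let $K=k(\Ga)$. The decomposition above gives
$M_n(H^A\ot_{\Oc(\Ga)}K)\simeq M_n(H\ot_{\Oc(\Ga)}K)$. Since
$H\ot_{\Oc(\Ga)}K$ is a division algebra, so is $H^A\ot_{\Oc(\Ga)}K$, by
Wedderburn's theorem.
\end{proof}

\begin{lema}\label{lema:back}
If $H^A$ is a pointed noetherian domain, then $H$ is pointed.
\end{lema}

\begin{proof}
Let $M$ be a simple object among the left $A$-modules in $\comod H$. The
map $A\to E:=M\ot M^*$ makes $E$ an algebra in $\B_A$. A simple
$Y\in\B_A$ is invertible, and morphisms $Y\to E$ correspond to morphisms
$Y\ot_AM\to M$ between simple objects. So $Y$ occurs in the socle of $E$
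exactly when $Y\ot_AM\simeq M$, and then it occurs once. These $Y$ form a
finite subgroup of $G(H^A)$, which must be trivial. By Lemma
\ref{lema:socle}, $F(E)=k$, that is, $A=M\ot M^*$. Therefore
$X\mapsto M\ot X\ot M^*$ is an equivalence $\comod H\to\B_A$, with inverse
$Y\mapsto M^*\ot_AY\ot_AM$. Since $\dim F(M\ot X\ot M^*)=\dim X$, all
simple $H$-comodules are one-dimensional.
\end{proof}

\section{Central extensions}\label{sec:central}
\emph{Throughout this section, $H$ is a Hopf domain and a central finite
extension of $\Oc=\Oc(\Ga)$.}

\subsection{Unipotent groups}
Suppose that $\Ga$ is unipotent of dimension $d\geq1$. We may write
$\Oc=k[u_1,\dots,u_d]$ in such a way that
$\Delta(u_i)-u_i\ot1-1\ot u_i$ involves only $u_1,\dots,u_{i-1}$. Give
$u_i$ degree $w_i$, for rapidly increasing positive integers $w_i$. Then
\begin{equation}\label{eq:grado}
\Delta(u_i)-1\ot u_i\in\Oc\ot\Oc_{<w_i}.
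\end{equation}
Only \eqref{eq:grado} is used below, so the $u_i$ may be renumbered. Put
$K=k(\Ga)$ and $D=H\ot_\Oc K$. Let $z$ be the degree over $K$ of the center
of the division algebra $D$, and write $\dim_KD=zm^2$.

\smallbreak Fix an algebraically closed field $\kappa$ of transcendence
degree $d$ over $k$. Let $L$ and $\Pc$ be the fields of Puiseux series in a
variable $s$ over $\kappa$ and over $\kappa(\Ga)$, respectively. Then $L$ is
algebraically closed and $\Pc$ is henselian. Since $k$ is algebraically
closed, $H\ot\kappa$ is a domain. Thus $D\ot_K\kappa(\Ga)$ is a division
algebra, and so is $D_\Pc=D\ot_K\Pc$.

A point $\gamma\in\Ga(L)$ has a fiber $H_\gamma=H\ot_{\Oc,\gamma}L$.
Translation by $\gamma$ is the automorphism of $\Oc\ot L$ given by
$f\mapsto f_{(1)}\ot f_{(2)}(\gamma)$, $f\in\Oc$. It induces a second
embedding $\iota_\gamma:K\to\Pc$.

\begin{lema}\label{lema:idem}
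If $H_\gamma$ has a module $N$ of dimension $n\geq 1$ over $L$, then
$D\ot_{K,\iota_\gamma}\Pc$ has at most $n$ non-zero pairwise orthogonal
idempotents.
\end{lema}

\begin{proof}
The space $H\ot N$ is a free left $H\ot L$-module under the diagonal
action; an isomorphism from the free module is
$h\ot v\mapsto h_{(1)}\ot h_{(2)}v$. This action commutes with right
multiplication by $H\ot L$ on the first factor, and $f\in\Oc$ acts as right
multiplication by its translate. Extend scalars from $\Oc\ot L$ to $\Pc$ on
the right. We obtain a right $D_\Pc$-vector space of dimension $n$ which is
a free left module over $D\ot_{K,\iota_\gamma}\Pc$. Hence this algebra
embeds in $M_n(D_\Pc)$.
\end{proof}

\begin{lema}\label{lema:puiseux}
Assume that $u_i(\gamma)=c_is^{-w_i}+(\text{terms of higher order})$ for
all $i$, and that $k(c_1,\dots,c_d)\subseteq\kappa$ has transcendence degree
$e\geq1$ over $k$. Let $\F$ be the algebraic closure of $\iota_\gamma(K)$ in
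$\Pc$.
\begin{enumerate}
\item[$(a)$] If $e=d$, then $\F$ is algebraically closed.
\item[$(b)$] If $e\geq d-1$, then the Brauer group of $\F$ is trivial.
\end{enumerate}
\end{lema}

\begin{proof}
Say that $c_1,\dots,c_e$ are algebraically independent. By
\eqref{eq:grado}, also $\iota_\gamma(u_i)=c_is^{-w_i}+(\text{terms of higher
order})$. Being algebraically closed in $\Pc$, the field $\F$ is henselian,
and its residue field $\overline\F$ is algebraically closed in
$\kappa(\Ga)$. Since $c_1\in\kappa^\times$, the element $\iota_\gamma(u_1)$
has roots of all orders in $\Pc$, hence in $\F$. So the value group of $\F$
is $\mathbb Q$.

Let $x\in\F$ satisfy $x^{w_1}=\iota_\gamma(u_1)$. The residues of
$\iota_\gamma(u_j)x^{-w_j}$, $2\leq j\leq e$, are algebraically independent
elements of $\kappa$. Hence $\overline\F$ contains an algebraically closed
field $\kappa_0$ of transcendence degree $e-1$ over $k$. By Abhyankar's
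inequality, $\overline\F$ has transcendence degree at most $d-1$ over $k$,
hence at most $d-e$ over $\kappa_0$.

A henselian field with divisible value group and residue characteristic
zero has the same absolute Galois group as its residue field, see
\cite[Ch. 5]{EP}. This group is trivial if $e=d$. If $e=d-1$, it has
cohomological dimension at most one by Tsen's theorem.
\end{proof}

\begin{theorem}\label{teo:unip}
If $\Ga$ is unipotent, then $H=\Oc(\Ga)$.
\end{theorem}

\begin{proof}
If $\Ga$ is trivial, then $H$ is a finite-dimensional domain and $H=k$. So
let $d\geq1$. Take first $u_i(\gamma)=c_is^{-w_i}$, with $c_1,\dots,c_d$
algebraically independent. Then $\gamma$ is a generic point, so
$H_\gamma\simeq M_m(L)^z$ has a module of dimension $m$. By Lemma
\ref{lema:puiseux} $(a)$, $D\ot_{K,\iota_\gamma}\F\simeq M_m(\F)^z$. Lemma
\ref{lema:idem} gives $zm\leq m$. Thus $z=1$ and $D$ is central over $K$.

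\smallbreak Suppose that $m>1$; then $d\geq2$ by Tsen's theorem. The
determinant of the natural map $H\ot_\Oc H^{\rm op}\to\End_\Oc(H)$, between
projective modules of the same rank, is a non-zero polynomial
$\delta\in\Oc$. It vanishes exactly at the points whose fiber is not central
simple. The identity is such a point, because $\Hb$ has a character. So
$\delta$ is not constant, and we may assume that its top homogeneous part
$\delta_0$ involves $u_d$.

Choose $c_1,\dots,c_{d-1}\in\kappa$ algebraically independent, and
$c_d\in\kappa$ such that $\delta_0(c_1,\dots,c_d)=0$. The polynomial
$$s^{\deg\delta}\,\delta(c_1s^{-w_1},\dots,c_{d-1}s^{-w_{d-1}},xs^{-w_d})
\in L[x]$$
has coefficients in the valuation ring, and its reduction is
$\delta_0(c_1,\dots,c_{d-1},x)\neq0$. As $L$ is algebraically closed, $c_d$
lifts to a root. We obtain $\gamma$ as in Lemma \ref{lema:puiseux} $(b)$ with
$\delta(\gamma)=0$. Now $H_\gamma$ has dimension $m^2$ and is not a matrix
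algebra, so it has a non-zero module of dimension less than $m$. But
$D\ot_{K,\iota_\gamma}\F\simeq M_m(\F)$, contradicting Lemma
\ref{lema:idem}. Therefore $m=1$, $\Hb=k$ and $H=\Oc$.
\end{proof}

\subsection{Weights}
Let now $\Ga=U\rtimes T$ be solvable, with unipotent radical $U$ and maximal
torus $T$. We identify the character group $\Th$ with $G(\Oc)$.

\begin{definition}
The connected solvable group $\Ga$ is \emph{positive} if the non-zero weights
of $T$ on $\Lie U$ lie in an open half-space of
$\Th\ot_{\mathbb Z}\mathbb R$.
\end{definition}

Connected nilpotent groups and Borel subgroups of reductive groups are
positive. \emph{We assume for the rest of the section that $\Ga$ is
positive.} The submodule generated by a $T$-invariant vector $v$ of a
$\Ga$-module is spanned by the images of $v$ under products of elements of
$\Lie U$. Hence there is an injective homomorphism $\lambda:\Th\to\mathbb R$,
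which we fix, with the following property:
\begin{enumerate}
\item[$(P)$] if an $\Oc$-comodule is generated by $T$-invariant vectors, then
all its composition factors $k_t$ satisfy $\lambda(t)\leq0$.
\end{enumerate}

Let $H_T=H\ot_\Oc\Oc(T)$ be the pushout along $T\hookrightarrow\Ga$. It is a
quotient of $H$ and a central finite extension of $\Oc(T)=k\Th$. It need not
be a domain.

\begin{lema}\label{lema:orbitas}
The group $\Th$ acts freely, with finitely many orbits, on the set of
isomorphism classes of simple $H_T$-comodules. The injective hull $I(V)$ of
a simple $H_T$-comodule $V$ is finite-dimensional.
\end{lema}

\begin{proof}
If $k_t\ot V\simeq V$, then $k_t$ embeds in $V\ot V^*$. So the stabilizer of
$V$ is finite, hence trivial. Let $J=\bigoplus_VI(V)^{\dim V}\subseteq H_T$,
where $V$ runs over representatives of the orbits. The multiplication
$k\Th\ot J\to H_T$ is a map of injective comodules which is bijective on the
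socles, so it is bijective. As $H_T$ is finite over $k\Th$, we get
$\dim J<\infty$.
\end{proof}

Let $Z$ be the direct sum of representatives of these orbits. Let $A$ be a
matrix $H_T$-comodule algebra, for example $A=k$, and let $\M_A$ be the
category of right $A$-modules in $\comod H_T$. Given a real number $r>1$, an
\emph{$r$-dimension} on $\M_A$ is a function $d$ that is additive on exact
sequences, is positive on non-zero objects, and satisfies
$$d(k_t\ot M)=r^{\lambda(t)}d(M),\qquad d(Z\ot M)=c\,d(M)$$
for all $t\in\Th$ and $M\in\M_A$, with a constant $c$.

\begin{lema}\label{lema:PF}
\begin{enumerate}
\item[$(a)$] $\M_A$ has an $r$-dimension, unique up to a scalar.
\item[$(b)$] The $r$-dimension $d_r$ on $\comod H_T$ with $d_r(k)=1$ is
multiplicative, and $d_r(M^{**})=d_r(M)$.
\item[$(c)$] Let $Y$ be an $A$-bimodule in $\comod H_T$ and $M\in\M_A$. Then
$d_r(M\ot_AY)=d_r(M)d_r(Y)/d_r(A)$. The normalized $r$-dimension of the
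$(H_T)^A$-comodule $F(Y)$ is $d_r(Y)/d_r(A)$.
\end{enumerate}
\end{lema}

\begin{proof}
$(a)$ A simple $M\in\M_A$ is a quotient of $V\ot A$ for a simple comodule
$V$. So $\Th$ has finitely many orbits on the simple objects of $\M_A$, and
the action is free as in Lemma \ref{lema:orbitas}. Since $A$ is a simple
ring, it embeds in ${}^*M\ot M$. Thus any $M'\in\M_A$, being a quotient of
$M'\ot A$, is a subquotient of $M'\ot{}^*M\ot M$. Specialize the Grothendieck
group of $\M_A$ by $t\mapsto r^{\lambda(t)}$. On the resulting
finite-dimensional real vector space, $Z$ acts by a matrix with strictly
positive entries. The claim is now the Frobenius-Perron theorem.

\smallbreak $(b)$ For $N\neq0$, the function $M\mapsto d_r(M\ot N)$ is an
$r$-dimension, so it equals $d_r(N)d_r$. The function $M\mapsto d_r(M^{**})$
is additive, positive and multiplicative, with the same values on the $k_t$.
So it is a normalized $r$-dimension.

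\smallbreak $(c)$ For $Y\neq0$, both $M\mapsto d_r(M)$ and
$M\mapsto d_r(M\ot_AY)$ are $r$-dimensions on $\M_A$. Their ratio is found by
taking $M=A$. It follows that $Y\mapsto d_r(Y)/d_r(A)$ is multiplicative for
$\ot_A$, and it takes the value $r^{\lambda(t)}$ on $k_t\ot A$.
\end{proof}

Let $M\neq0$. The number $d_r(M)$ is an eigenvalue of a matrix whose entries
are bounded by a power of $r$ as $r\to\infty$, and $d_r(M)d_r(M^*)\geq1$. So
$\log d_r(M)/\log r$ is bounded for $r\geq2$. We fix a non-principal
ultrafilter on the integers $r\geq2$ and define the \emph{weight} of $M$ as
the limit along it:
$$\omega(M)=\lim_r\frac{\log d_r(M)}{\log r},\qquad \omega(0)=-\infty.$$
By Lemma \ref{lema:PF}, $\omega(M)$ is the largest weight of a composition
factor of $M$, and
\begin{equation}\label{eq:omega}
\omega(M\ot N)=\omega(M)+\omega(N),\quad \omega(k_t)=\lambda(t),\quad
\omega(M^{**})=\omega(M).
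\end{equation}
The weight of an $H$-comodule is, by definition, that of its restriction to
$H_T$. If $A$ is a matrix $H$-comodule algebra, then $H^A$ has its own weight
function $\omega^A$. By Proposition \ref{prop:twist} $(b)$ and Lemma
\ref{lema:PF} $(c)$,
\begin{equation}\label{eq:omegaA}
\omega^A(F(Y))=\omega(Y)-\omega(A),\qquad
\omega(M\ot_AY)=\omega(M)+\omega^A(F(Y))
\end{equation}
for all non-zero $Y\in\B_A$ and all right $A$-modules $M$ in $\comod H$.

\subsection{Matrix algebras of weight zero}
One should think of $\omega(V)$ and $-\omega(V^*)$ as the highest and the
lowest weight of $V$. The next proposition is the main step of the proof. Its
model is the algebra induced from the trivial module of a Borel subalgebra of
${\bf u}_\epsilon(\mathfrak g)$, for which we need a substitute when nothing is
known about $\Hb$.

\begin{prop}\label{prop:clave}
For every simple $H$-comodule $V$ there is a matrix $H$-comodule algebra $A$
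such that $\omega(A)=0$ and $\omega(A^*)\geq\omega(V)+\omega(V^*)$.
\end{prop}

\begin{proof}
By Lemma \ref{lema:orbitas}, $\omega$ takes finitely many values modulo
$\lambda(\Th)$. So there are $n\geq1$ and $t\in\Th$ such that
$Y=k_t\ot V^{\ot n}$ has weight zero.

\smallbreak We first work over $H_T$. Let $R$, respectively $R'$, be the sum of
the finite-dimensional subcomodules of $H_T$ of weight $\leq0$, respectively
$<0$. By \eqref{eq:omega}, $R$ is a subalgebra and $R'$ is an ideal of $R$. We
claim that the comodule algebra $E=R/R'$ is finite-dimensional. Indeed, a
summand $I(W)$ of $H_T=\bigoplus_WI(W)^{\dim W}$ contributes to $E$ only if it
has a composition factor of weight zero. As $\lambda$ is injective, Lemma
\ref{lema:orbitas} shows that this happens for finitely many $W$.

Let $C\subseteq H_T$ be the space of matrix coefficients of $Y$. It is a sum of
colinear images of $Y$, so $C\subseteq R$. For $j\geq1$, $C^j$ is the
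coefficient space of $Y^{\ot j}$. It has the same simple subquotients as
$Y^{\ot j}$, hence weight zero, and thus $C^j\nsubseteq R'$. So the image
$\overline C$ of $C$ in $E$ satisfies $\overline C^{\,j}\neq0$ for all $j$.

\smallbreak Next we pass from $H_T$ to $H$. The comodule $I(k)$ is injective and
its dual is projective, and both properties are preserved by tensor products.
So $Q=E\ot I(k)\ot I(k)^*$ is projective and injective in the category of
$H_T$-comodules. It is also a faithful left $E$-module, with colinear action. An
embedding $Q\to H_T^{\oplus i}$ lifts to $H^{\oplus i}$, and the image of the
lifting lies in a finite-dimensional $H$-subcomodule $M$. Then $Q$ is a direct
summand of $M$ over $H_T$. We get an injective, multiplicative, $H_T$-colinear
map $E\to\End_k(M)$, not necessarily unital.

By Remark \ref{obs:coinv}, $\Phi=\Hom^{\Hb}(Y,\End_k(M))$ is an $\Oc$-comodule,
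and the evaluation $\Phi\ot Y\to\End_k(M)$ is $H$-colinear. The $T$-invariants
of $\Phi$ are the $H_T$-colinear maps. Let $\Phi_0$ be the subcomodule that they
generate; by $(P)$, $\omega(\Phi_0)\leq0$. The image $C'$ of $\Phi_0\ot Y$ in
$\End_k(M)$ is an $H$-subcomodule of weight $\leq0$. It contains the image of
$\overline C$, so $(C')^j\neq0$ for all $j$.

\smallbreak Let $B$ be the unital subalgebra of $\End_k(M)$ generated by $C'$. It
is an $H$-comodule algebra of weight zero, and $C'$ is not contained in its
Jacobson radical. Choose a maximal ideal $\mathfrak m$ of $B$ with
$C'\nsubseteq\mathfrak m$. By Lemma \ref{lema:max}, $A=B/\mathfrak m$ is a matrix
$H$-comodule algebra, and clearly $\omega(A)=0$.

Put $W=\Phi_0\ot k_t\ot V^{\ot(n-1)}$, so that $\omega(W)\leq-\omega(V)$. By
construction there is a non-zero colinear map $W\ot V\to A$. Its transpose
$A^*\to V^*\ot W^*$ corresponds to a non-zero map $A^*\ot W\to V^*$, which is
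surjective because $V^*$ is simple. Hence
$\omega(V^*)\leq\omega(A^*)-\omega(V)$.
\end{proof}

\begin{lema}\label{lema:maximal}
There is a matrix $H$-comodule algebra $A$ such that
$\omega^A(V)+\omega^A(V^*)\leq0$ for every simple $H^A$-comodule $V$.
\end{lema}

\begin{proof}
Let $A$ be any matrix $H$-comodule algebra of weight zero. The sum of its
$H_T$-subcomodules of negative weight is a proper ideal, so it is zero. Thus, over
$H_T$, $A$ embeds in a direct sum of copies of the $I(W)$ with $\omega(W)=0$. There
are finitely many such $W$, and the $I(W)$ are finite-dimensional. Hence
$\omega(A^*)$ takes only finitely many values as $A$ varies. Choose $A$ of weight
zero with $\omega(A^*)$ maximal.

By Proposition \ref{prop:twist} $(c)$, we may apply Proposition \ref{prop:clave} to
$H^A$ and $V$. We get a matrix $H^A$-comodule algebra $A'$ with $\omega^A(A')=0$ and
$$\omega^A(A'^*)\geq\omega^A(V)+\omega^A(V^*).$$
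Write $A'=F(Y)$, with $Y$ an algebra in $\B_A$. Then $Y=A\ot A'$ is a matrix
$H$-comodule algebra, of weight zero by \eqref{eq:omegaA}. Regard $A^*$ as a right
$A$-module by $(fa)(b)=f(ab)$. The pairing
$$(A^*\ot_AY^\vee)\ot Y\to k,\qquad f\ot\varphi\ot y\mapsto f(\varphi(y)),$$
is colinear, and it is perfect because $Y$ is projective over $A$. So
$Y^*\simeq A^*\ot_AY^\vee$. Since $F(Y^\vee)\simeq A'^*$, \eqref{eq:omegaA} gives
$\omega(Y^*)=\omega(A^*)+\omega^A(A'^*)$. By the choice of $A$, we conclude that
$\omega^A(A'^*)\leq0$.
\end{proof}

\begin{theorem}\label{teo:central}
A Hopf domain which is a central finite extension of $\Oc(\Ga)$, with $\Ga$ positive,
is pointed.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:twist} $(c)$ and Lemmas \ref{lema:back} and
\ref{lema:maximal}, we may assume that $\omega(V)+\omega(V^*)\leq0$ for every simple
$H$-comodule $V$. Consider the comodules $M$ with $\omega(M)\leq0$ and
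$\omega(M^*)\leq0$. By \eqref{eq:omega}, this class is closed under direct sums,
subquotients, tensor products and both duals, and it contains $V\ot V^*$ for every
simple $V$. It is therefore the category of comodules over a Hopf subalgebra $H^0$.

By Remark \ref{obs:sub}, $H^0$ is a central finite extension of $\Oc(\Ga^0)$ for a
quotient $\Ga^0$ of $\Ga$. If $t\in\Th$ belongs to $H^0$, then $\lambda(t)=0$ and $t=1$.
So the connected solvable group $\Ga^0$ has no non-trivial characters, that is, it is
unipotent. By Theorem \ref{teo:unip}, $H^0=\Oc(\Ga^0)$. Hence all composition factors of
$V\ot V^*$ are trivial, and $\dim V=1$ by Corollary \ref{cor:VV}.
\end{proof}

\section{Hopf domains of dimension two}\label{sec:final}

\subsection{Normal extensions}
The following lemma reduces the general case to the central one.

\begin{lema}\label{lema:normal}
Let $H$ be a finite extension of $\Oc=\Oc(\Ga)$, with $\Ga$ connected. Then $H$ has a Hopf
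subalgebra $H_1$ which is a central finite extension of $\Oc$, and such that $V\ot V^*$ is
an $H_1$-comodule for every simple $H$-comodule $V$.
\end{lema}

\begin{proof}
As $\Oc$ is commutative, the adjoint action $\ad_h(a)=h_{(1)}a\,\mathcal S(h_{(2)})$ of $H$ on
$\Oc$ factors through $\Hb$. Applying $\pi\ot\id$ to
$$\Delta(\ad_h(a))=h_{(1)}a_{(1)}\mathcal S(h_{(3)})\ot\ad_{h_{(2)}}(a_{(2)})$$
gives $1\ot\ad_h(a)=\pi(h_{(1)}\mathcal S(h_{(3)}))\ot\ad_{h_{(2)}}(a)$. It follows that
$$\pi(h_{(2)})\ot\ad_{h_{(1)}}(a)=\pi(h_{(1)})\ot\ad_{h_{(2)}}(a).$$
So the matrix coefficients of the $\Hb$-module $\Oc$ are central in $\Hb{}^*$. They span a
subcoalgebra, hence they generate a central Hopf subalgebra. In characteristic zero, this is
the algebra of functions on a finite group $\Lambda$. Its primitive idempotents define a
natural $\Lambda$-grading on every $\Hb$-comodule, compatible with tensor products and duals.

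Let $H_1$ be the span of the matrix coefficients of the $H$-comodules that are homogeneous of
degree $1\in\Lambda$. It is a Hopf subalgebra containing $\Oc$, and it is finite over the
noetherian ring $\Oc$. For $h\in H_1$ and $a\in\Oc$ we have $\ad_h(a)=\eps(h)a$, whence
$ha=\ad_{h_{(1)}}(a)h_{(2)}=ah$.

Finally, let $V$ be a simple $H$-comodule. The projections onto its homogeneous components are
central idempotents of $\End^{\Hb}(V)$. They are fixed by the connected group $\Ga$, so they are
$H$-colinear by Remark \ref{obs:coinv}. Thus $V$ is homogeneous and $V\ot V^*$ has degree $1$.
\end{proof}

\begin{theorem}\label{teo:LK}
Let $H$ be a Hopf domain which is a finite module over a normal Hopf subalgebra $\Oc(\Ga)$, where
$\Ga$ is a positive solvable group. Then $H$ is pointed.
\end{theorem}

\begin{proof}
The Hopf subalgebra $H_1$ of Lemma \ref{lema:normal} is pointed by Theorem \ref{teo:central}. So
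Corollary \ref{cor:VV} applies to every simple $H$-comodule.
\end{proof}

\begin{cor}
If $\Ga$ is a positive solvable group, then the Hopf algebra $A_\sigma$ in \eqref{diag:AG} has zero
divisors for every embedding $\sigma$. In particular, this holds for every Borel subgroup of $G$.
\end{cor}

\begin{proof}
The quotient ${\bf u}_\epsilon(\mathfrak g)^*$ of $A_\sigma$ is not pointed, so $A_\sigma$ is not
pointed by \cite[Cor. 5.3.5]{Mo}.
\end{proof}

\subsection{The main theorem}
We can now prove the result announced in the Introduction.

\begin{theorem}\label{teo:dim2}
Every commutative-by-finite Hopf domain of Gelfand-Kirillov dimension at most two is pointed.
\end{theorem}

\begin{proof}
By Theorem \ref{teo:BC}, the Hopf algebra is a finite extension of $\Oc(\Ga)$, where $\Ga$ is connected
of dimension at most two. Such a group is solvable, say $\Ga=U\rtimes T$. If $\dim U=2$, then $T$ is
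trivial. If $\dim U\leq1$, then $T$ has at most one weight on $\Lie U$. In both cases $\Ga$ is positive,
and Theorem \ref{teo:LK} applies.
\end{proof}

\begin{obs}
$(a)$ The bound in Theorem \ref{teo:dim2} is sharp, as $\Oc(SL_2)$ shows. Nor can ``domain'' be replaced
by ``prime'': the Hopf algebras $D(m,d,\xi)$ of \cite{WLD} are prime, commutative-by-finite, of dimension
one and not pointed.

\smallbreak $(b)$ Question 1.18 in \cite{BZ} asks whether $D(m,d,\xi)$ is a quotient, of a specified form,
of an affine noetherian Hopf domain of dimension two. By Theorem \ref{teo:dim2}, it is not a quotient, of
any form, of one that is commutative-by-finite.

\smallbreak $(c)$ If a finite extension of $\Oc(\Ga)$ is pointed and $\Ga$ is connected, then $\Ga$ is
solvable. We do not know whether Theorem \ref{teo:LK} holds for all connected solvable groups. Positivity
was used only once, to bound the weight of $\Phi_0$ in the proof of Proposition \ref{prop:clave}.
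\end{obs}

\end{document}
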